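\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exmp}{Example}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\heis}{\mathcal{H}}
\newcommand{\schw}{\mathcal{S}}
\newcommand{\Norms}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
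\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\SAut}{\mathrm{SAut}_0}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Rigid norms on the $p$-adic Schr\"odinger representation\\ and Lagrangian submanifolds over $\C_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant norm on the $\C_p$-valued Schr\"odinger representation $\schw(\Q_p^d)$ is rigid if it dominates no invariant norms other than its own multiples. Ophir found a family of rigid norms indexed by the Lagrangian subspaces of $\Q_p^{2d}$. We show that the action of $\Sp_{2d}(\Q_p)$ on homothety classes of invariant norms extends to $\Sp_{2d}(\C_p)$. Ophir's family thereby becomes the set of rational points of a family of rigid norms indexed by the Lagrangian Grassmannian over $\C_p$. Even this family is incomplete: the graph of the gradient of any entire function with a critical point at the origin gives a rigid norm, from which the graph can be recovered. For $d=1$, the whole group of polynomial automorphisms of $\C_p^2$ with Jacobian $1$ that fix the origin acts on the homothety classes.
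\end{abstract}

\tableofcontents

\section{Introduction}
Let $\schw(\Q_p)$ be the space of locally constant, compactly supported functions $\Q_p\to\C_p$, and let $\psi:\Q_p\to\C_p^\times$ be a character with kernel $\Z_p$. A norm on $\schw(\Q_p)$ is \emph{invariant} if it is preserved by the operators
\[(U_a\phi)(u)=\phi(u+a),\qquad (M_b\phi)(u)=\psi(bu)\phi(u),\qquad a,b\in\Q_p.\]
The sup norm is an example. The main theorem of Ophir \cite{ophir} says that it is \emph{rigid}: every invariant norm that it dominates is a multiple of it. More rigid norms are obtained by composing with the Fourier transform and with multiplication by $\psi(\tau u^2)$, for $\tau\in\Q_p$. These operators generate an action of $\SL_2(\Q_p)$ on invariant norms modulo scalars, and the orbit of the sup norm is $\mathbb{P}^1(\Q_p)$.

When $\tau\in\C_p\setminus\Q_p$, the expression $\psi(\tau u^2)$ has no meaning. We will see that its effect on norms can be defined all the same, and that the phase need not be quadratic. To tell the resulting norms apart we use their \emph{spectrum}. This is the set of $(x,y)\in\C_p^2$ for which the completion contains a vector $v\neq0$ with $U_av=\exp(ax)v$ and $M_bv=\exp(by)v$ for all small $a,b$. The spectra of Ophir's norms are the $\Q_p$-rational lines through the origin. In the present setting, Theorem \ref{thm_plane} reads as follows.

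\begin{theorem*}
The action of $\SL_2(\Q_p)$ on invariant norms modulo scalars extends to the group of all polynomial automorphisms of $\C_p^2$ that have Jacobian $1$ and fix the origin. The orbit of the sup norm consists of rigid norms. The spectrum identifies this orbit with the set of closed algebraic curves in $\C_p^2$ that pass through the origin and are isomorphic to the affine line.
\end{theorem*}

In the body of the paper we work on $\Q_p^d$ for any $d\geq1$. We construct an action of $\Sp_{2d}(\C_p)$, which gives a canonical class of rigid norms for each Lagrangian subspace of $\C_p^{2d}$ (Theorem \ref{thm_linear}). One might expect these to be all the rigid norms. Theorem \ref{thm_rigidity} disproves this in every dimension, by producing a family indexed by entire functions of $d$ variables. A by-product is a positive answer to the first two questions in \cite[\S7.3]{ophir}. We do not classify all rigid norms, and for $d\geq2$ we do not prove that the whole group generated by our non-linear transformations acts. These points are taken up in section \ref{sec_questions}.

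The proofs have two parts. First, a Banach representation of the Heisenberg group is a module over the ring of bounded functions on a perfectoid open ball. To an entire function $f$ we attach a metrized line bundle on this ball, which plays the role of $\exp(f/t)$, where $t$ is Fontaine's $p$-adic $2\pi i$. Tensoring with its bounded sections is an isometric self-equivalence of the category of representations, so it carries rigid norms to rigid norms. Ophir's theorem for the sup norm is used as an input here. Second, we prove relations between these equivalences. For this we characterize the sup norm by means of Mahler expansions, and apply the characterization in dimension $2d$.

The closest earlier work is \cite{ophir}, which grew out of results of Fresnel and de Mathan \cite{FdM} and of Ophir and de Shalit \cite{OdS} on the $p$-adic Fourier transform. Berger \cite{berger} extended the theorem of Fresnel and de Mathan to Lubin--Tate groups, and its relation with perfectoid rings is explained by Graham, van Hoften and Howe \cite{GHH}. Our line bundles are modelled on Heuer's theorem \cite{heuer} that $v$-line bundles on affine space are classified by closed $1$-forms; see also Le Bras \cite{lebras}. We construct them directly, because we need their metrics. The use of approximate identities to invert a tensor product is borrowed from Rieffel's theory \cite{rieffel}. The idea that symplectomorphisms should act by Morita equivalences, and that Lagrangian subvarieties should give modules, comes from the work on the Weyl algebra of Belov-Kanel and Kontsevich \cite{BKK,kontsevich} and of Dodd \cite{dodd}. We use that work only as an analogy.

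\subsection*{List of notation}
The prime $p$ is arbitrary, and $|\cdot|$ is the absolute value of $\C_p$. All norms are non-archimedean. Polydiscs are closed and have radii in $p^{\Q}$.
\begin{itemize}
\item[] $\heis$, $\schw$ - The Heisenberg group of dimension $2d+1$ and its Schr\"odinger representation $\schw(\Q_p^d)$.
\item[] $\Norms$ - The set of invariant norms on $\schw$, ordered pointwise.
\item[] $V_N$ - The completion of $\schw$ in $N\in\Norms$.
\item[] $N_\infty$, $V_\infty$ - The sup norm and its completion $C_0(\Q_p^d)$.
\item[] $E$, $\lambda_0$ - The symplectic space $\C_p^d\oplus\C_p^d$ of column vectors $z=(x,y)$, and its subspace $\{y=0\}$.
\item[] $\be_1,\dots,\be_d$ - The standard basis of $\Q_p^d$.
\end{itemize}

\section{A reminder on the Schr\"odinger representation and its completions}
\subsection{Invariant norms}
We follow \cite[\S2, \S4]{ophir}. The elements of $\heis$ are written $[w,c]$, where $w=(a,b)$ is a row vector in $W=\Q_p^d\oplus\Q_p^d$ and $c\in\Q_p$. Put $U_a=[(a,0),0]$ and $M_b=[(0,b),0]$. An action of $\heis$ with central character $\psi$ amounts to two actions $a\mapsto U_a$ and $b\mapsto M_b$ of $\Q_p^d$ such that
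\[M_bU_a=\psi(-a\cdot b)U_aM_b.\]
On $\schw$ they are given by translation and by multiplication by $\psi_b(u)=\psi(b\cdot u)$. The set $\Norms$ is the same for all non-trivial smooth characters, so the assumption $\ker\psi=\Z_p$ is harmless.

For $n\in\Z$, let $K_n$ be the group generated by the $U_a$ with $a\in p^{-n}\Z_p^d$ and the $M_b$ with $b\in p^n\Z_p^d$. Its fixed vectors in $\schw$ are the multiples of $\one_{p^{-n}\Z_p^d}$. By the Stone--von Neumann theorem, every smooth representation with central character $\psi$ is a direct sum of copies of the irreducible representation $\schw$. Hence, for any $V$ with central character $\psi$,
\begin{equation}\label{eq_hom}
\Hom_\heis(\schw,V)=V^{K_n}.
\end{equation}

We say that $N$ \emph{dominates} $N'$ if $N'\leq cN$ for some $c>0$, and that they are \emph{homothetic} if $N'=cN$. A norm $N\in\Norms$ is \emph{rigid} if every $N'\in\Norms$ that it dominates is homothetic to it.

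\begin{thm}[Ophir, {\cite[\S4.2]{ophir}}]\label{thm_ophir}
The norm $N_\infty$ is rigid.
\end{thm}

For $\gamma\in\Sp_{2d}(\Q_p)$ there is an invertible operator $T_\gamma$ on $\schw$, unique up to a scalar, with $T_\gamma[w,c]=[w\gamma,c]T_\gamma$. The rule $\gamma N=N\circ T_\gamma$ is a left action on homothety classes. Ophir's family is the orbit of $N_\infty$.

\subsection{Banach representations and their spectra}
From now on a \emph{representation} is a Banach space over $\C_p$ with an isometric action of $\heis$ that has central character $\psi$ and continuous orbit maps. Each $V_N$ is one. Morphisms are bounded equivariant maps. We write $V\cong V'$ if there is an isometric isomorphism, and $V\sim V'$ if there is one after the norm of $V$ is multiplied by a constant.

A continuous character $\chi:W\to\C_p^\times$ satisfies $|\chi(w)-1|<1$ for all $w$. Near $0$ it equals $\exp(wz)$ for a unique $z\in E$, which we denote by $\log\chi$. Every $z$ occurs, since $\C_p^\times$ is divisible. We use the same notation for characters of $\Q_p^d$ and of $\Z_p^d$. If $\log\chi=0$, then $\chi$ is smooth, and the action of a suitable element of $\heis$ gives $V\otimes\chi\cong V$. Thus, up to $\cong$, the twist $V\otimes\chi$ depends only on $z=\log\chi$. We denote it by $V(z)$.

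\begin{defn}
The \emph{multiplicity} of $z\in E$ in $V$ is $m_V(z)=\dim\Hom_\heis(\schw,V(-z))$. The \emph{spectrum} of $V$ is $Z(V)=\{z\mid m_V(z)\neq0\}$. The spectrum $Z(N)$ of $N\in\Norms$ is that of $V_N$.
\end{defn}

By \eqref{eq_hom}, $m_V(z)$ is the dimension of the $\chi$-eigenspace of $K_n$, for any $n$ and any $\chi$ with $\log\chi=z$.

We will also need eigenvectors that vary analytically. Let $\D$ be a polydisc and $z:\D\to E$ an analytic map. A \emph{family of eigenvectors over $z$} is a convergent power series $v\in V\widehat\otimes\,\OO(\D)$ such that $[w,0]v=\exp(wz)v$ for all sufficiently small $w$.

\begin{exmp}
Evaluating an eigenvector in $V_\infty$ at a point where it does not vanish shows that $y=0$. Multiplication by continuous characters of $\Q_p^d$ gives $V_\infty(z)\cong V_\infty$ for all $z\in\lambda_0$. Hence $Z(V_\infty)=\lambda_0$, with all multiplicities equal to $1$. Over any analytic map $(x,0):\D\to\lambda_0$ there is the non-zero family $\exp(u\cdot x)\one_{p^n\Z_p^d}(u)$, for $n$ large.
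\end{exmp}

For $\gamma\in\Sp_{2d}(\Q_p)$, let $V^\gamma$ be the space $V$ on which $[w,c]$ acts as $[w\gamma,c]$. The map $\iota\mapsto\iota\circ T_\gamma$ identifies $\Hom_\heis(\schw,V)$ with $\Hom_\heis(\schw,V^\gamma)$. We have
\begin{equation}\label{eq_gamma}
V(z)^\gamma\cong V^\gamma(\gamma z),\qquad m_{V^\gamma}(\gamma z)=m_V(z),
\end{equation}
and a family in $V$ over $z$ is a family in $V^\gamma$ over $\gamma z$.

\section{The main results}
\subsection{Tame Lagrangian submanifolds}
An \emph{entire function} is a power series over $\C_p$ that converges on all of $\C_p^d$. It defines a symplectic automorphism of $E$,
\[g_f(x,y)=(x,\,y+\nabla f(x)).\]
Let $\EE$ be the space of entire functions with $f(0)=0$ and $\nabla f(0)=0$. Let $\GG$ be the group of transformations of $E$ generated by $\Sp_{2d}(\Q_p)$ and the $g_f$ with $f\in\EE$. It contains $\Sp_{2d}(\C_p)$, because that group is generated by $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and the $g_f$ with $f$ a quadratic form.

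\begin{defn}
A \emph{tame Lagrangian} is a subset of $E$ of the form $g(\lambda_0)$ with $g\in\GG$.
\end{defn}

All Lagrangian subspaces of $E$ are tame, and so are the graphs $\{y=\nabla f(x)\}$ for $f\in\EE$.

\subsection{Statement of the results}
\begin{thm}[Rigidity]\label{thm_rigidity}
Every tame Lagrangian $Z\subset\C_p^{2d}$ is the spectrum of a rigid norm on $\schw$, in whose completion each point of $Z$ has multiplicity $1$.
\end{thm}

The completions have the properties established in \cite{ophir} for rational subspaces. Recall that $V$ is \emph{strongly irreducible} if, for each $v\neq0$, every vector of $V$ has the form $\sum_jc_jh_jv$ with $h_j\in\heis$ and $c_j\to0$.

\begin{prop}\label{prop_completions}
Let $N,N'$ be norms as in Theorem \ref{thm_rigidity}, with different spectra.
\begin{enumerate}
\item $V_N$ is strongly irreducible, and its smooth part is $\schw$.
\item Every morphism $V_N\to V_{N'}$ is zero, and no invariant norm is dominated by both $N$ and $N'$.
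\item If $Z(N)$ is not a $\Q_p$-rational subspace, then $N$ dominates no member of Ophir's family.
\end{enumerate}
\end{prop}

The next two theorems concern all invariant norms, rigid or not.

\begin{thm}\label{thm_linear}
The action of $\Sp_{2d}(\Q_p)$ on homothety classes of invariant norms extends to an action of $\Sp_{2d}(\C_p)$ which preserves domination and rigidity, and satisfies $Z(gN)=gZ(N)$. The spectrum is a bijection from the orbit of $N_\infty$ onto the set of Lagrangian subspaces of $\C_p^{2d}$.
\end{thm}

Let $\SAut$ be the group of polynomial automorphisms of $\C_p^2$ with Jacobian $1$ that fix the origin.

\begin{thm}\label{thm_plane}
Let $d=1$. The action of $\SL_2(\C_p)$ extends to an action of $\SAut$ which preserves domination and rigidity, and satisfies $Z(gN)=gZ(N)$. The spectrum is a bijection from the orbit of $N_\infty$ onto the set of closed algebraic curves in $\C_p^2$ that contain $0$ and are isomorphic to $\mathbb{A}^1$.
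\end{thm}

\section{Line bundles attached to entire functions}
\subsection{The completed group ring of $\Q_p^d$}
Put
\[\Lambda^\circ=\varprojlim_k\,(\OO_{\C_p}/p^k)[\Q_p^d/p^k\Z_p^d],\qquad\Lambda=\Lambda^\circ[1/p],\]
and denote the group elements by $\delta_a$. We recall the standard description of this ring by power series (compare \cite[\S3.1]{SW}). The elements
\[T_i^{1/p^j}=\lim_k\,(\delta_{\be_i/p^{j+k}}-1)^{p^k}\]
are compatible $p$-power roots, and $T_i^{1/p^j}\equiv\delta_{\be_i/p^j}-1$ modulo $p$. They identify $(\OO_{\C_p}/p)[\Q_p^d/p^k\Z_p^d]$ with $(\OO_{\C_p}/p)[T^{1/p^\infty}]/(T_1^{p^k},\dots,T_d^{p^k})$. It follows that $\Lambda$ is the ring of series
\[g=\sum_{\nu\in\Z[1/p]_{\geq0}^d}c_\nu T^\nu\]
whose coefficients are bounded, and tend to $0$ on each set where $|\nu|=\sum\nu_i$ is bounded. The unit ball of the norm $|g|=\sup|c_\nu|$ is $\Lambda^\circ$.

By a \emph{radius} we mean a number $r\in p^\Q$ with $|p|\leq r<1$. Let $R_r$ be the completion of $\Lambda$ in the norm $|g|_r=\max|c_\nu|r^{|\nu|}$. It is a perfectoid Tate algebra, in which the span of the $\delta_a$ is dense. Each $|\cdot|_r$ induces the inverse limit topology on $\Lambda^\circ$. The ring $\Lambda$ consists of the $g\in\bigcap_rR_r$ for which $\sup_r|g|_r$ is finite, and this supremum is $|g|$. We put $\bx_i=\log\delta_{\be_i}\in\bigcap_rR_r$.

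If $V$ is a representation, the rule $\delta_a\mapsto U_a$ extends by continuity to an action of $\Lambda$, with $\norm{gv}\leq|g|\norm{v}$. Moreover,
\begin{equation}\label{eq_continuity}
\text{if $(g_k)$ is bounded in $\Lambda$ and $|g_k|_r\to0$ for some $r$, then $g_kv\to0$ for all $v\in V$.}
\end{equation}

A continuous character $\xi$ of $\Q_p^d$ gives an evaluation map $g\mapsto g(\xi)$ on $\Lambda$, and an automorphism $\sigma_\xi:\delta_a\mapsto\xi(a)\delta_a$. Suppose that $r\geq\max_i|T_i(\xi)|$. The congruence
\[\sigma_\xi(T_i^{1/p^j})\equiv\xi(\be_i/p^j)\,T_i^{1/p^j}+T_i^{1/p^j}(\xi)\pmod p,\]
for large $j$, shows that $|\sigma_\xi T^\nu|_r\leq r^{|\nu|}$. The same holds for $\xi^{-1}$, so $\sigma_\xi$ extends to an isometric automorphism of $R_r$. It takes $\bx$ to $\bx+\log\xi$.

For $b\in\Q_p^d$ we abbreviate $\sigma_{\psi_{-b}}$ to $\sigma_b$. It fixes $\bx$, and in any representation
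\[M_b(gv)=\sigma_b(g)M_bv.\]
For $b\in\Z_p^d$ we have $|T_i(\psi_{-b})|\leq|p|^{p/(p-1)}$, so $\Z_p^d$ acts on every $R_r$. This action is continuous, since each $\delta_a$ has an open stabilizer.

\subsection{The line bundles $\LL_f$}
Let $R$ be a perfectoid Tate $\C_p$-algebra. Let $B(R)$ be the ring of functions on the space $Y_S$ of \cite[\S II.1]{FS}, for $S=\mathrm{Spa}(R^\flat,R^{\flat\circ})$. It comes with a Frobenius $\varphi$ and a homomorphism $\theta:B(R)\to R$. Put $B^i(R)=B(R)^{\varphi=p^i}$, and let
\[t=\log[\epsilon]\in B^1(\C_p),\qquad\epsilon=(\psi(-p^{-k}))_{k\geq0}.\]
We use the following facts, all functorial in $R$.
\begin{enumerate}
\item[(B1)] The map $q\mapsto\log[q]$ is an isomorphism of $\Q_p$-vector spaces $1+R^{\flat\circ\circ}\to B^1(R)$, and $\theta(\log[q])=\log q^\sharp$ \cite[Proposition II.2.2]{FS}.
\item[(B2)] The sequence $0\to B^1(R)\xrightarrow{t}B^2(R)\xrightarrow{\theta}R\to0$ is exact. It is obtained by twisting the sequence of \cite[Proposition II.2.3]{FS} by $\OO(1)$, since $H^1(X_S,\OO(1))=0$ for affinoid $S$ \cite[Proposition II.2.5]{FS}.
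\item[(B3)] The map $\theta$ factors through $B_{\mathrm{dR}}^+(R)/t^2$. This is a $\Q_p$-Banach algebra with unit ball $W(R^{\flat\circ})/(\ker\theta)^2$, and the kernel of its map to $R$ is free over $R$ with basis $t$.
\end{enumerate}
By (B1), $\Exp(\log[q])=q^\sharp$ defines a homomorphism $\Exp:B^1(R)\to1+R^{\circ\circ}$ with $\log\circ\,\Exp=\theta$. The elements $X_i=\log[(\delta_{\be_i/p^k})_k]$ of $B^1(R_r)$ satisfy
\[\theta(X_i)=\bx_i,\qquad\sigma_bX_i=X_i+b_it.\]

\begin{defn}
Let $f$ be entire. We denote by $\LL_f(r)$ the $R_r$-module generated by symbols $\gen\beta$, for $\beta\in B^2(R_r)$ with $\theta(\beta)=f(\bx)$, subject to the relations
\[\gen{\beta+t\alpha}=\Exp(\alpha)\gen\beta,\qquad\alpha\in B^1(R_r).\]
By (B2) it is free of rank one on any $\gen\beta$, and $|g\gen\beta|_r=|g|_r$ is a well-defined norm. We denote by $\LL_f$ the $\Lambda$-module of \emph{bounded sections}, that is, of $s\in\varprojlim_r\LL_f(r)$ with $|s|=\sup_r|s|_r<\infty$.
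\end{defn}

Note that $|s|_r$ is non-decreasing in $r$, and that $\LL_0=\Lambda$. The rule $\gen\beta\gen{\beta'}=\gen{\beta+\beta'}$ defines commutative and associative products $\LL_f\times\LL_h\to\LL_{f+h}$ with $|ss'|\leq|s||s'|$. The rule $g\gen\beta\mapsto\sigma_\xi(g)\gen{\sigma_\xi\beta}$, for $r$ close to $1$, defines bijective isometries
\[\sigma_\xi:\LL_f\to\LL_{f(\,\cdot\,+\log\xi)}.\]
They respect products and satisfy $\sigma_\xi\sigma_{\xi'}=\sigma_{\xi\xi'}$. In particular, the $\sigma_b$ give a semilinear action of $\Q_p^d$ on $\LL_f$.

\begin{lem}\label{lem_local}
For every radius $r$ there is a generator $e$ of $\LL_f(r)$ such that $\sigma_be=\exp(b\cdot\nabla f(\bx))\,e$ for all sufficiently small $b$.
\end{lem}
\begin{proof}
Fix $\beta$. For $b\in\Z_p^d$ write $\sigma_b\beta=\beta+t\alpha_b$ and $u_b=\Exp(\alpha_b)$, so that $\sigma_b\gen\beta=u_b\gen\beta$.

The map $b\mapsto u_b$ is continuous. Indeed, $R_r$ maps in two ways to the perfectoid algebra $R'$ of continuous functions $\Z_p^d\to R_r$: by orbit maps and by constant functions. The two images of $\beta$ have the same image under $\theta$, so they differ by $t\alpha$ with $\alpha\in B^1(R')$. By functoriality, $\Exp(\alpha)\in R'$ is the function $b\mapsto u_b$.

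Lift each coefficient $c\neq0$ of $f$ to $p^{\lfloor v_p(c)\rfloor}W(\OO_{\C_p}^\flat)$, and call the resulting series $\tilde f$. Then $\tilde f(X)$ converges in $B^+_{\mathrm{dR}}(R_r)/t^2$, and by (B3) we have $\beta=\tilde f(X)+tg$ there, for some $g\in R_r$. Apply $\sigma_b$ and use $\tilde f(X+bt)=\tilde f(X)+t\,b\cdot\nabla f(\bx)$. We get
\[\log u_b=\theta(\alpha_b)=b\cdot\nabla f(\bx)+\sigma_bg-g.\]
Choose $g_0$ in the span of the $\delta_a$ with $|g-g_0|_r\leq|p|^2$, and put $e=\exp(g_0-g)\gen\beta$. Write $\sigma_be=u_b'e$. If $b$ is small, it fixes $g_0$, and then $\log u_b'=b\cdot\nabla f(\bx)$. Since $u_b'\to1$ as $b\to0$, we have $u_b'=\exp(\log u_b')$ for small $b$.
\end{proof}

\begin{lem}\label{lem_affine}
Let $f(x)=c+y\cdot x$, and let $\eta$ be a continuous character of $\Q_p^d$ with $\log\eta=y$. Then $\LL_f=\Lambda e$ for a section $e$ with $|ge|=|g|$ and $\sigma_be=\eta(b)e$ for all $g\in\Lambda$ and $b\in\Q_p^d$.
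\end{lem}
\begin{proof}
Choose $\beta_0\in B^2(\C_p)$ with $\theta(\beta_0)=c$, and put $\alpha_i=\log[(\eta(\be_i/p^k))_k]\in B^1(\C_p)$. Then $\beta=\beta_0+\sum\alpha_iX_i$ lifts $f(\bx)$ for all $r$ at once. We have $\sigma_b\beta-\beta=t\sum b_i\alpha_i$ and $\Exp(\sum b_i\alpha_i)=\eta(b)$. Take $e=\gen\beta$.
\end{proof}

\subsection{Existence of bounded sections}
For general $f$, the following lemma replaces a global generator.

\begin{lem}\label{lem_approx}
There are sequences $s_k\in\LL_f$ and $s_k'\in\LL_{-f}$ such that $|s_k|,|s_k'|\leq1+1/k$, and $|s_ks_k'-1|_r\to0$ for every radius $r$.
\end{lem}
\begin{proof}
Fix $r$ and $0<\varepsilon\leq1/2$. Choose integers $n_1<n_2<\cdots$ with $r^{n_1}\leq\varepsilon$. Then choose radii $r\leq r_1<r_2<\cdots$ tending to $1$ with $\prod_jr_j^{-n_j}\leq1+\varepsilon$. Let $\gen{\beta_j}$ be a generator of $\LL_f(r_j)$.

We define $u_j\in\LL_f(r_j)$ inductively, starting from $u_1=\gen{\beta_1}$. Write $u_j=g\gen{\beta_{j+1}}$ with $g\in R_{r_j}$. Let $g'\in\Lambda$ be the sum of the terms of $g$ with $|\nu|\leq n_j$, and put $u_{j+1}=g'\gen{\beta_{j+1}}$. Then
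\[|u_{j+1}|_{r_{j+1}}\leq r_j^{-n_j}|u_j|_{r_j}\leq\prod_{i\leq j}r_i^{-n_i}\leq1+\varepsilon,\]
and for every radius $\rho\leq r_j$,
\[|u_{j+1}-u_j|_\rho\leq(\rho/r_j)^{n_j}|u_j|_{r_j}\leq(1+\varepsilon)\rho^{n_j}.\]
Hence the $u_j$ converge in every $\LL_f(\rho)$. The limit is a section $s$ with $|s|\leq1+\varepsilon$ and $|s-\gen{\beta_1}|_r\leq2\varepsilon$. The same construction with the $\gen{-\beta_j}$ gives $s'\in\LL_{-f}$ with $|s'|\leq1+\varepsilon$ and $|ss'-1|_r\leq2\varepsilon$. Now let $\varepsilon\to0$ and $r\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm_rigidity}}
\subsection{Twisting a representation by $\LL_f$}
For a representation $V$ and an entire function $f$, let $F_fV$ be the separated completion of $\LL_f\otimes_\Lambda V$ in the seminorm
\[\norm u=\inf\Big\{\max_i|s_i|\norm{v_i}\ \Big|\ u=\sum_is_i\otimes v_i\Big\}.\]
The formulas
\[U_a(s\otimes v)=s\otimes U_av,\qquad M_b(s\otimes v)=\sigma_b(s)\otimes M_bv\]
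define an isometric action of $\heis$ with central character $\psi$. Clearly $F_0V=V$. A section $s'\in\LL_h$ gives a $\Lambda$-linear map $F_fV\to F_{f+h}V$ of norm at most $|s'|$, namely $s\otimes v\mapsto s's\otimes v$. We write it as $u\mapsto s'u$.

Let $s_k,s_k'$ be as in Lemma \ref{lem_approx}. By density, \eqref{eq_continuity} holds for $F_fV$, so $s_ks_k'u\to u$ for all $u\in F_fV$. Since $\norm{s_ks_k'u}\leq(1+1/k)\norm{s_k'u}\leq(1+1/k)^2\norm u$, we obtain
\begin{equation}\label{eq_norm}
\norm u=\lim_k\norm{s_k'u}.
\end{equation}
The vectors $s_k'u$ on the right lie in $V$.

\begin{prop}\label{prop_twist}
Let $f,h$ be entire and let $V$ be a representation.
\begin{enumerate}
\item $F_fV$ is a representation.
\item If a morphism $\alpha$ satisfies $c_1\norm v\leq\norm{\alpha v}\leq c_2\norm v$ for all $v$, with $c_1\geq0$, then so does $F_f\alpha$.
\item $F_hF_fV\cong F_{f+h}V$, naturally in $V$. In particular $F_f$ is an equivalence with inverse $F_{-f}$.
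\item $F_f(V(z))\cong(F_{f(\,\cdot\,+x)}V)(z)$ for $z=(x,y)\in E$.
\item If $f$ is affine with gradient $y$, then $F_fV\cong V((0,y))$.
\end{enumerate}
\end{prop}
\begin{proof}
(1). We must check continuity, and it is enough to show that $(\sigma_bs-s)\otimes v\to0$ as $b\to0$. Up to an error that is small uniformly in $b$, we may replace $v$ by $s_ks_k'v$ with $k$ large and fixed. Now
\[(\sigma_bs-s)\otimes s_ks_k'v=s_k\otimes\big(s_k'(\sigma_bs-s)\big)v.\]
The elements $s_k'(\sigma_bs-s)\in\Lambda$ are bounded, and tend to $0$ in $|\cdot|_r$ by Lemma \ref{lem_local}. Apply \eqref{eq_continuity}.

(2). This follows from \eqref{eq_norm}, as $s_k'(F_f\alpha)(u)=\alpha(s_k'u)$.

(3). The map $\mu:F_hF_fV\to F_{f+h}V$, $s\otimes u\mapsto su$, is equivariant and does not increase norms. Take $s_k,s_k'$ for the function $h$. For $u\in F_hF_fV$ we have $s_k'u=s_k'\mu(u)$, so \eqref{eq_norm} gives $\norm u\leq\norm{\mu(u)}$. For $u\in F_{f+h}V$ we have $\mu(s_k\otimes s_k'u)\to u$. Thus $\mu$ is an isometry with dense image.

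(4). Let $\chi=(\xi,\eta)$ have logarithm $z$. An element $g\in\Lambda$ acts on $V\otimes\chi$ as $\sigma_\xi(g)$ acts on $V$. The required isomorphism is therefore $s\otimes v\mapsto\sigma_\xi(s)\otimes v$.

(5). This is Lemma \ref{lem_affine}.
\end{proof}

\subsection{The effect on eigenvectors}
Let $V^{(r)}$ be the set of $v\in V$ for which the map $\Lambda\to V$, $g\mapsto gv$, is bounded for $|\cdot|_r$. By continuity it is an $R_r$-module. Bounded $\Lambda$-linear maps induce $R_r$-linear maps on these modules, and $M_b$ acts $\sigma_b$-semilinearly on $V^{(r)}$ for $b\in\Z_p^d$.

\begin{lem}\label{lem_theta}
For every radius $r$ there is an $R_r$-linear bijection $\Theta:V^{(r)}\to(F_fV)^{(r)}$, natural in $V$, such that
\[M_b\Theta(v)=\Theta\big(\exp(b\cdot\nabla f(\bx))M_bv\big)\]
for all $b$ in a neighbourhood of $0$ that depends only on $f$ and $r$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_approx} there are $s\in\LL_f$ and $s'\in\LL_{-f}$ with $ss'\in R_r^\times$. The maps $s:V^{(r)}\to(F_fV)^{(r)}$ and $s':(F_fV)^{(r)}\to V^{(r)}$ are then bijective. Let $e$ be as in Lemma \ref{lem_local}. Write $e=gs$ with $g\in R_r^\times$, and put $\Theta(v)=s\otimes gv$. For small $b$,
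\[s'M_b\Theta(v)=(s'\sigma_b(e))M_bv=(s'e)\exp(b\cdot\nabla f(\bx))M_bv=s'\Theta\big(\exp(b\cdot\nabla f(\bx))M_bv\big),\]
and we may cancel $s'$.
\end{proof}

\begin{prop}\label{prop_spectrum}
Let $f$ be entire.
\begin{enumerate}
\item $m_{F_fV}(g_fz)=m_V(z)$ for all $z\in E$.
\item If $f\in\EE$, there is a linear isomorphism $\Hom_\heis(\schw,V)\to\Hom_\heis(\schw,F_fV)$, natural in $V$.
\item If $V$ has a non-zero family of eigenvectors over $z:\D\to E$, then $F_fV$ has one over $g_f\circ z$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $v$, in any representation, satisfies $U_av=\exp(a\cdot x)v$ for $a\in p^m\Z_p^d$, where $m\geq0$ and $|p^mx_i|\leq|p|^2$ for all $i$. Since $T_i^{p^m}\equiv\delta_{p^m\be_i}-1$ modulo $p$, the operator $T_i^{p^m}$ has norm at most $|p|$ on $\Lambda v$. Hence $\norm{T^\nu v}\leq p^dr^{|\nu|}\norm v$ for $r=|p|^{1/p^m}$, and $v\in V^{(r)}$. Also $\bx_iv=p^{-m}\log(\delta_{p^m\be_i})v=x_iv$.

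Let $z=(x,y)$, and choose a character $\xi$ of $\Q_p^d$ with $\log\xi=x$. Choose $m$ and $r$ as above, with $\xi(a)=\exp(a\cdot x)$ on $p^m\Z_p^d$. For large $n$, independent of $V$, the map $\Theta$ carries
\[\{v\in V\mid U_av=\xi(a)v\text{ for }a\in p^{-n}\Z_p^d,\ \ M_bv=\exp(b\cdot y)v\text{ for }b\in p^n\Z_p^d\}\]
bijectively onto the corresponding subspace of $F_fV$, with $y+\nabla f(x)$ in place of $y$. This proves (1). Taking $z=0$ and $\xi=1$, and using \eqref{eq_hom}, we get (2).

For (3), note that $V\widehat\otimes\,\OO(\D)$ is a representation, namely the space of null sequences in $V$. By \eqref{eq_norm}, $F_f$ commutes isometrically with finite direct sums. By density, $F_f(V\widehat\otimes\,\OO(\D))=F_f(V)\widehat\otimes\,\OO(\D)$. For this representation $\Theta$ is $\OO(\D)$-linear, by naturality. The first paragraph of the proof applies without change when $x_i\in\OO(\D)$. Thus $\Theta$ takes a non-zero family over $z$ to a non-zero family over $g_f\circ z$.
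\end{proof}

\subsection{The effect on norms}
\begin{defn}
A \emph{symmetry} is a finite word $F$ in the functors $V\mapsto V^\gamma$, for $\gamma\in\Sp_{2d}(\Q_p)$, and $F_f$, for $f\in\EE$. We also write $F$ for the composite functor, $F^{-1}$ for the inverse word, and $g_F\in\GG$ for the corresponding product of the $\gamma$ and $g_f$. A symmetry is \emph{linear} if all the functions $f$ in it are quadratic forms.
\end{defn}

For a symmetry $F$ we have found a natural linear isomorphism
\[\Theta_F:\Hom_\heis(\schw,V)\to\Hom_\heis(\schw,FV).\]
Such an isomorphism is unique up to a scalar. Indeed, the functor $\Hom_\heis(\schw,-)$ is represented by the completion of $\schw$ in which the vectors $[w,0]\one_{\Z_p^d}$, for $w$ in a set of representatives of $W/\Z_p^{2d}$, form an orthonormal basis. The group $K_0$ acts on these vectors by distinct characters, so this completion has only scalar endomorphisms. The claim follows from Yoneda's lemma.

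For $N\in\Norms$, with canonical map $\iota:\schw\to V_N$, we define $FN\in\Norms$ by
\[(FN)(\phi)=\norm{\Theta_F(\iota)(\phi)}.\]
It is a norm because $\Theta_F(\iota)\neq0$ and $\schw$ is irreducible. The map $N\mapsto FN$ is well defined up to a constant factor that does not depend on $N$.

\begin{prop}\label{prop_norms}
Let $F,F'$ be symmetries.
\begin{enumerate}
\item If an equivariant map $\iota:\schw\to V$ induces the norm $N$ on $\schw$, then $\Theta_F(\iota)$ induces $FN$.
\item $F'(FN)=(F'F)N$, up to a constant independent of $N$.
\item The map $N\mapsto FN$ is an automorphism of the ordered set $\Norms$ and commutes with multiplication by positive constants. In particular it preserves domination and rigidity.
\item $V_{FN}\cong FV_N$ and $Z(FN)=g_FZ(N)$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\iota$ in (1) extends to an isometry $V_N\to V$, and $F$ preserves isometries by Proposition \ref{prop_twist}. Naturality gives (1), and (2) follows.

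An inequality $N\leq cN'$ gives a morphism $V_{N'}\to V_N$ of norm at most $c$ which is the identity on $\schw$. Applying $F$, we get $FN\leq cFN'$. Used in both directions, this also gives $F(cN)=cFN$. The functors $F^{-1}F$ and $FF^{-1}$ are naturally isometric to the identity, so they act on $\Norms$ by constant factors. This proves (3).

Apply $F^{-1}$ to the isometry $V_{FN}\to FV_N$. The result is an isometry into $V_N$ whose image contains $\schw$, so it is an isomorphism. Hence so is the original map. The formula for the spectrum follows from \eqref{eq_gamma} and Proposition \ref{prop_spectrum}.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{thm_rigidity}]
Write $Z=g_F(\lambda_0)$ for a symmetry $F$, and put $N=FN_\infty$. By Theorem \ref{thm_ophir} and Proposition \ref{prop_norms}, $N$ is rigid and $Z(N)=Z$. The multiplicities are $1$ by \eqref{eq_gamma} and Proposition \ref{prop_spectrum}.
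\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_completions}]
These deductions from rigidity follow \cite{ophir}. It is shown in \cite[\S3.3]{ophir} that if $\norm v=1$, and every continuous invariant norm with value $1$ at $v$ is at most $\norm\cdot$, then every vector has the form $\sum c_jh_jv$ with $c_j\to0$. By rigidity and the density of $\schw$, this applies to every non-zero $v\in V_N$, once $N$ is rescaled. The smooth part is $\schw$ because $m_{V_N}(0)=1$. This proves (1).

By rigidity, a non-zero morphism $V_N\to V_{N'}$ multiplies all norms by one constant. Its image is closed, so it is an isomorphism by (1), and the spectra would be equal. A norm dominated by both $N$ and $N'$ would be homothetic to both, with the same consequence. This proves (2). Part (3) holds because the spectrum of $\gamma N_\infty$ is the rational subspace $\gamma\lambda_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm_linear} and \ref{thm_plane}}
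So far only words act on norms. To obtain actions of groups, we must show that certain symmetries with $g_F=1$ fix every homothety class. The tool is their behaviour under twisting by characters.

Let $f\in\EE$ and $z=(x,y)\in E$. Write $f(\,\cdot\,+x)=f+f_x+\ell$ with $f_x\in\EE$ and $\ell$ affine. The gradient of $\ell$ is $\nabla f(x)$, so Proposition \ref{prop_twist} gives
\begin{equation}\label{eq_translate}
F_f(V(z))\cong(F_{f+f_x}V)(g_fz).
\end{equation}
If $f\neq0$ is a polynomial, then $f_x$ has smaller degree. If $f$ is a quadratic form, then $f_x=0$. Together with \eqref{eq_gamma}, this shows that
\begin{equation}\label{eq_linear}
F(V(z))\cong(FV)(g_Fz)\quad\text{for every linear symmetry }F.
\end{equation}

\subsection{A characterization of the sup norm}
\begin{defn}
A representation $V$ is \emph{standard} if $V\sim FV_\infty$ for some symmetry $F$. It is \emph{homogeneous} if, in addition, $Z(V)$ is a Lagrangian subspace and $V(z)\sim V$ for all $z\in Z(V)$.
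\end{defn}

A standard representation is a completion of $\schw$, and every point of its spectrum has multiplicity $1$. In particular it determines a homothety class of norms on $\schw$. By Proposition \ref{prop_spectrum}, it has a non-zero family of eigenvectors over every analytic map from a polydisc to its spectrum. The representation $V_\infty$ is homogeneous, and by \eqref{eq_linear} linear symmetries preserve homogeneity.

\begin{prop}\label{prop_unique}
If $V,V'$ are homogeneous and $Z(V)=Z(V')$, then $V\sim V'$.
\end{prop}
\begin{proof}
After applying a linear symmetry we may assume that the spectrum is $\lambda_0$, and we must show that $V\sim V_\infty$. Write $V=V_N$, and rescale so that $N(\one_{\Z_p^d})=1$. By Theorem \ref{thm_ophir} it is enough to prove $N\leq N_\infty$.

Fix $\rho\in p^\Q$ with $\rho<1$. Let $D$ be the polydisc of continuous characters $\eta$ of $\Z_p^d$ with $|\eta(\be_i)-1|\leq\rho$ for all $i$. It is a group. Let $\D\subset\C_p^d$ be a polydisc containing $\log D$.

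The space $V$ has a dense subspace of countable dimension, so it is topologically isomorphic to the space of null sequences. A $V$-valued analytic function on a polydisc is thus a null sequence in a Tate algebra, which is a unique factorization domain. Call the function \emph{primitive} if its coordinates have no common non-unit factor. Equivalently, its zero set has codimension at least $2$.

\textbf{Step 1: a family over $D$.}
There is a non-zero analytic $u:\D\to V$ and an $n\geq0$ with
\[U_au(x)=\exp(a\cdot x)u(x),\qquad M_bu(x)=u(x),\qquad a,b\in p^n\Z_p^d.\]
Enlarge $n$ so that $\eta(a)=\exp(a\cdot\log\eta)$ for all $\eta\in D$ and $a\in p^n\Z_p^d$. The $M_b$ with $b\in p^{-n}\Z_p^d$ commute with these $U_a$. Replace $u$ by a non-zero eigencomponent for these $M_b$, and then by a suitable translate $U_{a'}u$. In this way we arrange that $M_bu=u$ for all $b\in p^{-n}\Z_p^d$. Dividing by the greatest common divisor of the coordinates, we also arrange that $u$ is primitive.

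Define an analytic function on $D$ by
\[v(\eta)=\sum_{a\in\Z_p^d/p^n\Z_p^d}\eta(a)\,U_{-a}\,u(\log\eta).\]
For $b\in p^{-n}\Z_p^d$, the operator $M_b$ multiplies the summand indexed by $a$ by $\psi(a\cdot b)$. These characters are distinct, so $v(\eta)=0$ only if $u(\log\eta)=0$. Since $\log$ has finite fibres on $D$, the function $v$ is primitive. If $\psi_b\in D$, then $b\in p^{-n}\Z_p^d$ by the choice of $n$. Therefore
\begin{equation}\label{eq_family}
U_av(\eta)=\eta(a)v(\eta)\quad(a\in\Z_p^d),\qquad M_bv(\eta)=v(\eta\psi_b)\quad(\psi_b\in D).
\end{equation}
In particular $v(\eta)$ lies in the eigenspace of $K_0$ for the character $(\eta,1)$, which is a line.

\textbf{Step 2: $\norm{v(\eta)}$ is constant.}
Fix $\eta_0\in D$ and extend it to a character $\xi$ of $\Q_p^d$. By homogeneity there is a linear bijection $I:V\to V$ that multiplies norms by a constant, commutes with the $M_b$, and satisfies $U_aI=\xi(a)IU_a$. For every $\eta$, the vectors $Iv(\eta)$ and $v(\eta_0\eta)$ lie on the same line. Both are primitive functions of $\eta$, so they differ by a unit of $\OO(D)$. A unit has constant absolute value. Hence $\norm{v(\eta_0\eta)}=c\norm{v(\eta)}$, with $c$ independent of $\eta$. Taking the supremum over $\eta\in D$ gives $c=1$. Thus $\norm{v(\eta_0)}=\norm{v(1)}$.

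\textbf{Step 3: the Mahler expansion.}
By Step 2, $v(1)\neq0$. It is fixed by $K_0$, so we may assume that $v(1)=\one_{\Z_p^d}$. Write
\[v(\eta)=\sum_{k\in\Z_{\geq0}^d}v_k\prod_i(\eta(\be_i)-1)^{k_i}.\]
As $\norm{v(\eta)}=1$ on $D$, Cauchy's inequalities give $\norm{v_k}\leq\rho^{-|k|}$.

Let $\phi\in\schw$ be supported on $\Z_p^d$. It is a finite sum $\sum_bc_bM_b\one_{\Z_p^d}$, and its Mahler coefficients are
\[a_k=\sum_bc_b\prod_i(\psi(b_i)-1)^{k_i}.\]
They satisfy $|a_k|\leq N_\infty(\phi)$, and they decay geometrically in $|k|$. If $\rho$ is close to $1$, all the $\psi_b$ that occur lie in $D$, and \eqref{eq_family} gives $\phi=\sum_bc_bv(\psi_b)=\sum_ka_kv_k$. Hence
\[N(\phi)\leq\sup_k|a_k|\rho^{-|k|}.\]
Letting $\rho\to1$ we get $N(\phi)\leq N_\infty(\phi)$. The same inequality for all $\phi\in\schw$ follows by translation and the strong triangle inequality.
\end{proof}

\subsection{Doubling the dimension}
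A symmetry $F$ in dimension $d$ gives a symmetry $\widetilde F$ in dimension $2d$: replace each $\gamma$ by $\gamma\oplus1$, and regard each $f$ as a function of the first $d$ out of $2d$ variables.

\begin{prop}\label{prop_criterion}
Let $F$ be a symmetry with $g_F=1$. Assume that $\widetilde F(V(z))\sim(\widetilde FV)(z)$ for every standard representation $V$ in dimension $2d$ and every $z$. Then $F$ fixes every homothety class of invariant norms.
\end{prop}
\begin{proof}
\textbf{Step 1: comparing $F$ and $\widetilde F$.}
The Heisenberg group in dimension $2d$ is generated by two commuting copies $\heis,\heis'$ of the one in dimension $d$. Its Schr\"odinger representation is $\schw\otimes\schw$. We claim that $\widetilde FV\cong F(V|_\heis)$, where $\heis'$ acts on the right side by functoriality.

This is clear for $V\mapsto V^\gamma$. For $F_f$, the inclusion of $R_r$ into its analog in dimension $2d$ lets us pull back sections of $\LL_f$. This gives an equivariant map $F_f(V|_\heis)\to\widetilde F_fV$. The pullbacks of $s_k,s_k'$ still satisfy Lemma \ref{lem_approx}, so the map is an isometry by \eqref{eq_norm}. Its image contains the vectors $s_k\otimes s_k'u$, which tend to $u$. This proves the claim.

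\textbf{Step 2: norms defined by matrix coefficients.}
Consider the norm on $\schw\otimes\schw$ given by
\[N_\Delta(\Phi)=\sup_{a,b\in\Q_p^d}\Big|\int_{\Q_p^d}\Phi(u+a,u)\psi(b\cdot u)\,du\Big|,\]
where $du$ is the Haar distribution. It is the sup norm composed with a linear change of variables and a partial Fourier transform, so it belongs to Ophir's family. Its completion $V_\Delta$ is therefore homogeneous. By hypothesis, $\widetilde FV_\Delta$ is homogeneous with the same spectrum. Proposition \ref{prop_unique} gives $\widetilde FV_\Delta\sim V_\Delta$.

For $0\neq\phi'\in\schw$, the map $\iota_{\phi'}:\schw\to V_\Delta$, $\phi\mapsto\phi\otimes\phi'$, induces the norm
\[N_{\phi'}(\phi)=\sup_{h\in\heis}\Big|\int(h\phi)(u)\,\phi'(u)\,du\Big|.\]
Since $\Theta_F$ is linear and natural, $\phi\otimes\phi'\mapsto\Theta_F(\iota_{\phi'})(\phi)$ is a non-zero map $\schw\otimes\schw\to\widetilde FV_\Delta$ that commutes with $\heis$ and with $\heis'$. By multiplicity one, it induces the norm $cN_\Delta$ for some $c>0$. Proposition \ref{prop_norms}(1) now gives
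\[FN_{\phi'}=cN_{\phi'}\quad\text{for all }\phi'\neq0,\]
with the same constant $c$.

\textbf{Step 3: general norms.}
Let $N\in\Norms$. For $n\geq0$, decompose $\schw$ into eigenspaces for the commuting operators $U_a,M_b$ with $a,b\in p^n\Z_p^d$. Let $P_n$ be the projection on the fixed space $\schw_n$, which has finite dimension. The projections on the eigenspaces are the operators $h^{-1}P_nh$, for $h\in\heis$. Hence
\[N_n(\phi)=\sup_{h\in\heis}N(P_nh\phi)\]
is the largest value of $N$ on the eigencomponents of $\phi$. It is an invariant norm, $N_n\geq N$, and $N_n=N$ on $\schw_n$. Thus $N=\inf_nN_n$.

On $\schw_n$ we have $N=\sup_\ell|\ell|/\norm\ell$, where $\ell$ runs over the non-zero linear functionals and $\norm\ell$ is the dual norm. This holds because a finite dimensional normed space has bases arbitrarily close to orthogonal. Each $\ell\circ P_n$ is integration against some $\phi_\ell\in\schw_n$. Thus $N_n=\sup_\ell N_{\phi_\ell}/\norm\ell$.

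The map $c^{-1}F$ is an automorphism of the ordered set $\Norms$, so it preserves all suprema and infima that exist there. By Step 2 it fixes every multiple of every $N_{\phi'}$. Hence it fixes each $N_n$, and then $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_linear}}
\begin{proof}
Every element of $\Sp_{2d}(\C_p)$ is $g_F$ for a linear symmetry $F$. If $F$ is linear and $g_F=1$, then \eqref{eq_linear} for $\widetilde F$ and Proposition \ref{prop_criterion} show that $F$ fixes all homothety classes. Hence $g_FN=FN$ is a well-defined action on homothety classes, and it extends that of $\Sp_{2d}(\Q_p)$. Its properties are given by Proposition \ref{prop_norms}.

The group $\Sp_{2d}(\C_p)$ is transitive on Lagrangian subspaces, so the spectrum maps the orbit of $N_\infty$ onto the set of these subspaces. The completions of the norms in the orbit are homogeneous. By Proposition \ref{prop_unique}, the map is injective.
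\end{proof}

\subsection{Proof of Theorem \ref{thm_plane}}
We need one non-linear relation. It has to be proved in all dimensions at once, because of the doubling. For $A\in\mathrm{GL}_d(\C_p)$ put $g_A(x,y)=(Ax,{}^tA^{-1}y)$, and let $F_A$ be any linear symmetry over $g_A$. Write $f^A=f\circ A^{-1}$, so that $g_Ag_f=g_{f^A}g_A$.

\begin{lem}\label{lem_relation}
For every polynomial $f\in\EE$, the symmetries $F_AF_f$ and $F_{f^A}F_A$ have the same effect on homothety classes.
\end{lem}
\begin{proof}
We use induction on $\deg f$, for all $d$ simultaneously. Degree at most $2$ is covered by Theorem \ref{thm_linear}. Put $G=F_A^{-1}F_{-f^A}F_AF_f$, so that $g_G=1$. The symmetry $\widetilde G$ has the same form as $G$, with a polynomial of the same degree. By Proposition \ref{prop_criterion}, it is enough to show that $G(V(z))\sim(GV)(z)$ for standard $V$, in any dimension.

Let $z=(x,y)$ and $h=f_x$. The first coordinate of $g_Ag_fz$ is $Ax$, and $(f^A)_{Ax}=h^A$. By \eqref{eq_translate}, \eqref{eq_linear} and Proposition \ref{prop_twist}(3),
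\[G(V(z))\cong\big(F_A^{-1}F_{-f^A}\,(F_{-h^A}F_AF_h)\,F_fV\big)(z).\]
Since $\deg h<\deg f$, the symmetries $F_{-h^A}F_AF_h$ and $F_A$ have the same effect on homothety classes. The representation $F_fV$ is a completion of $\schw$, so by Proposition \ref{prop_norms}(4) they have the same effect on it, up to $\sim$. Hence the right side is $\sim(GV)(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_plane}]
Let $\mathcal T\subset\SAut$ be the group of maps
\[(x,y)\mapsto(Ax,\ A^{-1}y+q(x)),\qquad A\in\C_p^\times,\quad q\in x\C_p[x].\]
It is the semidirect product of the group of the $g_f$, for polynomials $f\in\EE$, and the group of the $g_A$. By Proposition \ref{prop_twist}(3), Theorem \ref{thm_linear} and Lemma \ref{lem_relation}, the symmetries $F_f$ and $F_A$ define an action of $\mathcal T$ on homothety classes. On $\mathcal T\cap\SL_2(\C_p)$ it agrees with the action of Theorem \ref{thm_linear}.

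By the theorem of Jung and van der Kulk \cite{jung,vdk}, the automorphism group of the plane is the amalgamated product of the affine and the triangular subgroups over their intersection. That intersection contains the translations and the diagonal matrices. So in a factorization of an element of $\SAut$ we may arrange that all factors fix $0$ and have Jacobian $1$. It follows that $\SAut$ is the amalgamated product of $\SL_2(\C_p)$ and $\mathcal T$ over their intersection. The two actions therefore combine to an action of $\SAut$, whose properties are given by Proposition \ref{prop_norms}.

Let $\lambda_1=\{x=0\}$. It is the spectrum of $N_1=JN_\infty$, whose completion $V_1$ is homogeneous. By the theorem of Abhyankar and Moh \cite{AM}, every closed curve in $\C_p^2$ isomorphic to $\mathbb A^1$ is the image of $\lambda_1$ under a polynomial automorphism. If the curve contains $0$, we may take this automorphism in $\SAut$, after composing it with a translation along $\lambda_1$ and a diagonal matrix. So the spectrum maps the orbit onto the stated set of curves.

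It remains to show that the stabilizer of $\lambda_1$ fixes the class of $N_1$. The first coordinate of an element of the stabilizer generates the ideal $(x)$, so it equals $Ax$. The Jacobian condition then shows that the element lies in $\mathcal T$. The $g_A$ fix the class of $N_1$ by Theorem \ref{thm_linear}. For $f\in\EE$ and $z\in\lambda_1$ we have $g_fz=z$ and $f_0=0$, so \eqref{eq_translate} gives
\[(F_fV_1)(z)\cong F_f(V_1(z))\sim F_fV_1.\]
Thus $F_fV_1$ is homogeneous with spectrum $\lambda_1$, and $F_fV_1\sim V_1$ by Proposition \ref{prop_unique}.
\end{proof}

\section{Open questions}\label{sec_questions}
The norm in Theorem \ref{thm_rigidity} was constructed from a word $F$ with $g_F(\lambda_0)=Z$. We have shown that its class depends only on $Z$ if we restrict to linear words or, when $d=1$, to polynomial words. For a graph $\{y=\nabla f(x)\}$ there is the preferred word $F_f$. We have not proved independence of the word in general.

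\begin{question}
Does every symmetry with $g_F=1$ fix all homothety classes? In other words, does the construction give an action of the whole group $\GG$?
\end{question}

By Proposition \ref{prop_criterion}, it would be enough to show that such symmetries commute with twists by characters.

Theorem \ref{thm_rigidity} rules out a classification of rigid norms by linear subspaces, but it gives no upper bound on the possible spectra.

\begin{question}
Which subsets of $\C_p^{2d}$ are spectra of rigid norms? Does every closed Lagrangian submanifold that contains $0$ and is isomorphic to affine space occur?
\end{question}

\end{document}
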